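\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,geometry,hyperref}
\def\R{\mathbb R}
\def\L{\mathcal L}
\def\ep{\varepsilon}
\def\dd{\,\textup{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lem}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\numberwithin{equation}{section}

\title[When gene flow limits a range]{When gene flow limits a species' range: invasion, pinning and extinction in the Kirkpatrick--Barton model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kirkpatrick--Barton system couples the density of a population with the mean of a trait whose optimum varies linearly in space. It has two parameters, the genetic variance $A$ and the environmental gradient $B$, and no comparison principle. Simulations going back to 1997 show three outcomes: invasion, extinction, and survival in a range that stops expanding. We prove that all three occur for compactly supported initial densities. In particular, for every $B<\sqrt2$ and small $A$, solutions converge exponentially to a localized steady state. We also locate the localized steady states: for $A\le1/2$, they exist when $2\sqrt A\le B<\sqrt2+A/\sqrt2$, and there is none when $B\le\sqrt{A/3}$ or $B\ge\sqrt2+A/\sqrt2+12A^{6/5}$. The main tool is a family of pointwise bounds of the mean trait by functions of the density.
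\end{abstract}

\keywords{Range limits, gene flow, reaction-diffusion, Allee effect}
\subjclass[2020]{35K57, 35B40, 92D15, 92D25}
\maketitle

\section{Introduction}

\subsection{Position of the problem}
A population living on the real line is described by its density $n=n(t,x)$ and by the mean value $z=z(t,x)$ of a quantitative trait. The optimal trait at position $x$ is $Bx$. In the model of Kirkpatrick and Barton \cite{KB}, written in dimensionless variables,
\begin{equation}\label{eq}
\begin{cases}
n_t=n_{xx}+\big(1-\tfrac12(Bx-z)^2-n\big)\,n,\\[2pt]
z_t=z_{xx}+2\dfrac{n_x}{n}\,z_x+A\,(Bx-z),
\end{cases}\qquad t>0,\ x\in\R.
\end{equation}
Here $A>0$ measures the genetic variance and $B>0$ the steepness of the environment. We denote the maladaptation and the growth rate by
$$w:=Bx-z,\qquad V:=1-\tfrac12w^2-n.$$
The system is invariant under the translations $(x,z)\mapsto(x+\xi,z+B\xi)$ and the reflection $(x,z)\mapsto(-x,-z)$.

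The initial data $n_0,z_0$ are continuous and satisfy, for some $R\ge1$,
\begin{equation}\label{initial}
0\le n_0\le R,\qquad \operatorname{supp}n_0\subset[-R,R],\qquad\int_\R n_0\ge\frac1R,\qquad|z_0|\le R.
\end{equation}
We call \emph{pinned state} a stationary solution of \eqref{eq} such that $n$ is positive and bounded, and $w(x)/x$ lies between two positive constants for large $|x|$. Its density then has Gaussian decay. Our main question is whether a population starting from \eqref{initial} can survive and yet remain confined forever.

\subsection{Biological context}
Many species have a range that ends where no physical barrier is visible. Haldane \cite{Hal} suggested that migrants from the dense center prevent marginal populations from adapting, which keeps these populations small and thus exposed to further swamping. In \eqref{eq}, this asymmetric gene flow is the term $2n_xz_x/n$. Building on \cite{PLB}, Kirkpatrick and Barton \cite{KB} found by formal and numerical computations that the population occupies the whole line when $B$ is small, settles in a limited range when $B$ is intermediate, and disappears when $B$ is large. A Gaussian ansatz at low density places the last transition at
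$$B_*(A):=\sqrt2+\frac A{\sqrt2}.$$
This picture has become a basic reference in the theory of range limits.

\subsection{Mathematical context}
Mirrahimi and Raoul \cite{MR} derived \eqref{eq} formally from a trait-structured model of sexual reproduction, and Raoul \cite{Rao} justified such a limit. The paper \cite{MR} also constructs fronts and limited ranges for a simplified scalar model, where the density is a prescribed function of $w$. For the system itself, the closest work is that of Miller \cite{Mil}, who obtained traveling waves and localized stationary solutions by geometric singular perturbation theory; see also \cite{MZ}. To our knowledge, none of the three outcomes has been proved for the Cauchy problem \eqref{eq}--\eqref{initial}.

There are three obstacles. The system does not preserve order, and the drift $n_x/n$ is unbounded. Moreover no location is hostile in itself: a well-adapted group can grow anywhere, however small it is. Confinement therefore requires a control of $z$ for all times, including where $n$ is extremely small.

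We start from an idea of Alfaro, Girardin, Hamel and Roques \cite{AGHR}, developed for a population structured by its Allee threshold. They regard the equation for the total density as a scalar equation in which the mean trait is an unknown coefficient. They bound this coefficient, in particular by powers of the density thanks to the Harnack inequality of \cite{BHR}, and then compare with local equations, notably bistable ones.

We apply this strategy to \eqref{eq}. There is no trait variable in which to use a Harnack inequality, so we obtain the bounds from a maximum principle for the second equation, in the spirit of the invariant regions of \cite{Wei,CCS}. The basic bound is $w^2\le C(1+|\log n|)$. A finer one shows that gene flow is no worse than a strong Allee effect, which leads to invasion. A system with the same drift term, but no environmental gradient, is studied in \cite{AD}.

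\subsection{Summary of the main results}
The results are collected in Table~\ref{table}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|l|l|c|}
\hline
Parameters & Conclusion & Theorem\\
\hline
$B\le c$ and $B^2\log(1/B)\le cA$ & invasion, if $\|z_0\|_\infty<\sqrt2$ & \ref{th:inv}\\
\hline
$B\le\sqrt{A/3}$ & no pinned state & \ref{th:steady}\\
\hline
$\max(2\sqrt A,2\sqrt2A)\le B<B_*(A)$ & a pinned state exists & \ref{th:steady}\\
\hline
$B<\sqrt2$ and $A\le A_0(B,R)$ & convergence to a pinned state & \ref{th:pin}\\
\hline
$B\ge B_*(A)+12A^{6/5}$ & extinction, and no pinned state & \ref{th:ext}\\
\hline
\end{tabular}
\vskip 0.2cm
\caption{The three regimes. The constant $c>0$ depends on $R$ and $\|z_0\|_\infty$.}\label{table}
\end{table}

Theorem~\ref{th:pin} answers the main question: gene flow does stop the expansion. Given any initial datum with $\|z_0\|_\infty<\sqrt2$ and any small enough $A$, the three outcomes all occur as $B$ varies. Furthermore, as $A\to0$, the infimum of the gradients for which a pinned state exists is of exact order $\sqrt A$, and their supremum is $B_*(A)+O(A^{6/5})$.

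\subsection{Open questions}
We do not determine the exact curves separating the regimes. The constant $A_0$ is not explicit, and we do not prove that pinned states attract in the whole region where we construct them. We expect that the logarithm in the invasion condition can be removed. Uniqueness for the Cauchy problem is not discussed; our results hold for every solution in the class defined below.

\subsection{Organization of the paper}
Section~\ref{s:prelim} contains the basic bounds and the construction of solutions. Invasion and extinction are treated in Section~\ref{s:invext}, and limited ranges in Section~\ref{s:pin}.

\section{Preliminaries}\label{s:prelim}

A \emph{solution} of \eqref{eq}--\eqref{initial} is a classical solution in $(0,+\infty)\times\R$ such that $n$ is positive and bounded, $w^2\le C(1+|\log n|)$ for some $C$, and $(n,nz)$ extends continuously to $t=0$ with value $(n_0,n_0z_0)$. Since $n_t\le n_{xx}+1-n$,
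\begin{equation}\label{supn}
n\le1+(R-1)e^{-t}\le R.
\end{equation}
We write $\jb x=\sqrt{1+x^2}$ and
$$\ell:=\log n,\qquad h:=\sqrt{\log(6R/n)}\ge1,\qquad\L:=\partial_t-\partial_{xx}-2\ell_x\partial_x.$$

\subsection{Comparison between the mean trait and the density}
Direct computations give
\begin{equation}\label{L}
\L z=Aw,\qquad\L w=-2B\ell_x-Aw,\qquad\L(h^2)=\ell_x^2-V\ge\ell_x^2+\tfrac12w^2-1,
\end{equation}
and, for smooth functions $\varphi=\varphi(t,x)$ and $f=f(n)$,
\begin{equation}\label{conj}
(\partial_t-\partial_{xx}-V)(n\varphi)=n\,\L\varphi,\qquad\L f(n)=nf'V-n(nf)''\ell_x^2 .
\end{equation}

\begin{lem}[A maximum principle]\label{lem:mp}
Let $s\ge0$, and let $\varphi$ be a smooth function of $(t,x,n,z)$, for $n>0$, evaluated along a solution. Assume that $\varphi\le C(1+x^2+h^2)$, that $\L\varphi\le0$ wherever $t>s$ and $\varphi>0$, and that $\varphi\le0$ wherever $t=s$ and $n>0$. Then $\varphi\le0$ for $t>s$.
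\end{lem}

\begin{proof}
By \eqref{conj} and $V\le1$, the function $\psi=n\varphi$ satisfies $\psi_t-\psi_{xx}\le\psi$ where it is positive. Since $nh^2$ is bounded and tends to $0$ with $n$, the function $\psi_+$ is continuous up to $t=s$, vanishes there, and grows at most quadratically. The Phragm\'en--Lindel\"of principle applies.
\end{proof}

\begin{lem}[On the trait and the density]\label{lem:basic}
Set $\beta=4(1+B)^2R^2$, and let $s\ge0$, $t>0$.
\begin{enumerate}[label=(\roman*)]
\item One has $w^2\le\beta h^2$.
\item One has $n(s+t,\cdot)\ge6R\,\big[e^{t\partial_{xx}}\big(n(s,\cdot)/6R\big)\big]^{\exp(\beta t)}$. In particular, if $\int_{-\rho}^\rho n(s,\cdot)\ge1/\rho$, then $h\le C\jb x$ in $[s+1,s+T]\times\R$, where $C$ depends only on $\beta,\rho,T$.
\item If $|z|\le R+\delta h$ at time $s$, with $\delta\ge0$, then at time $s+t$
$$|z|\le R+\sqrt{(\delta^2+2A^2t)(1+t)}\;h.$$
\end{enumerate}
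\end{lem}

\begin{proof}
(i) The inequality holds initially. As $\beta\ge4B$, \eqref{L} gives
$$\L(w^2-\beta h^2)\le-4Bw\ell_x-\beta\ell_x^2-\tfrac\beta2w^2+\beta\le-\tfrac\beta4w^2+\beta.$$
This is negative where $w^2>\beta h^2\ge4$, so Lemma~\ref{lem:mp} applies.

(ii) By (i), $V\ge-\beta h^2$. Hence $\nu=n/6R$ satisfies $\nu_t\ge\nu_{xx}+\beta\nu\log\nu$. If $U>0$ solves the heat equation, then $U^{\exp(\beta t)}$ satisfies the reverse inequality. Comparison is allowed because the derivative of $\nu\log\nu$ is bounded above on $(0,1]$.

(iii) For $\ep>0$, consider at time $s+t$
$$\varphi=\pm z-R-\ep(h^2+t)-\frac{\delta^2+2A^2t}{4\ep}.$$
It is nonpositive for $t=0$, and $\L\varphi\le A|w|-\ep w^2/2-A^2/(2\ep)\le0$. Thus $\varphi\le0$. We optimize in $\ep$ and use $h^2+t\le(1+t)h^2$.
\end{proof}

\subsection{Existence for the Cauchy problem}

\begin{prop}[Existence]
Problem \eqref{eq}--\eqref{initial} has a solution.
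\end{prop}

\begin{proof}
In the unknowns $n$ and $Y=nw$, the system reads
\begin{equation}\label{nY}
n_t=n_{xx}+Vn,\qquad Y_t=Y_{xx}+(V-A)Y-2Bn_x .
\end{equation}
For $0<\ep<1$, take the data $(n_0+\ep,\,n_0(Bx-z_0))$. Duhamel's formula provides a local solution in the space of bounded uniformly continuous functions. It can be continued as long as $n$, $1/n$ and $Y$ stay bounded. We have $n\le2R$, and $|w|\le(1+B)R$ initially, which is all that the proofs of Lemma~\ref{lem:basic}\,(i)--(ii) use. The solution is therefore global.

By (i), the terms $Y$, $Vn$ and $VY$ are bounded independently of $\ep$. Hence $|n_x|\le C(1+t^{-1/2})$, and $(n,Y)$ is equicontinuous up to $t=0$. By (ii), $n$ is bounded below on compact subsets of $\{t>0\}$, independently of $\ep$. Parabolic estimates allow us to let $\ep\to0$ along a subsequence.
\end{proof}

\subsection{Two facts about scalar equations}\label{s:scalar}
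The first fact is classical. Let $U\ge0$ be of class $\mathcal C^1$, with $cx^2\le U\le Cx^2$, and let $\mu$ be the principal eigenvalue of $-\partial_{xx}+U$ in $\R$. The equation
$$n''+(1-U-n)n=0$$
has a positive bounded solution if and only if $\mu<1$. This solution is unique and at most $1$, and it has Gaussian decay together with its derivative. Indeed, $1$ is a supersolution, small Dirichlet eigenfunctions of large intervals are subsolutions, and two solutions satisfy $\int n_1n_2(n_1-n_2)=0$.

For $U=B^2x^2/2$ one has $\mu=B/\sqrt2$. When $B<\sqrt2$, we denote the corresponding solution by $N$; it is even. Comparison with the same sub- and supersolutions shows that $N$ is the only bounded solution of
\begin{equation}\label{scalar}
n_t=n_{xx}+(1-\tfrac12B^2x^2-n)\,n\quad\text{in }(-\infty,0]\times\R
\end{equation}
that lies above a positive continuous function of $x$.

The second fact is a quantitative version of a construction of Aronson and Weinberger \cite{AW}.

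\begin{lem}[On spreading despite an Allee effect]\label{lem:spread}
Let $r,\delta>0$, and let $\psi\ge0$ be continuous on $[0,\delta]$, with
$$\int_s^\delta\psi\le\frac{r\delta}8(\delta-s)\quad\text{for all }s\in[0,\delta].$$
Let $u>0$ be smooth in $[t_0,T]\times\R$ and satisfy $u_t\ge u_{xx}+ru-\psi(u)$ wherever $u\le\delta$. If $u(t_0,x)>\delta$ for $|x|\le4/\sqrt r$, then $u(t,x)>\delta$ for $t_0\le t\le T$ and $|x|\le\sqrt r\,(t-t_0)/8$.
\end{lem}

\begin{proof}
By scaling we take $r=1$ and $t_0=0$. The function $F(s)=\int_s^\delta(\sigma-\delta/4-\psi(\sigma))\dd\sigma$ satisfies $\delta(\delta-s)/8\le F(s)\le\delta^2/2$. Let $\phi$ equal $\delta$ on $(-\infty,0]$ and then decrease according to $\phi'=-\sqrt{2F(\phi)}$. It reaches $0$ within distance $4$, and we extend it by $0$. On the decreasing part, $|\phi'|\le\delta$ and $\phi''+\phi-\psi(\phi)=\delta/4$. Also $\psi(\delta)\le\delta/8$.

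Thus $v=\phi(|x|-t/8)$ satisfies $v_t<v_{xx}+v-\psi(v)$ where $v>0$, with one-sided second derivatives at the junctions. It has compact support in $x$ and starts strictly below $u$. At a first contact point we would have $v>0$, $u_t\le v_t$ and $u_{xx}\ge v_{xx}$, which is impossible.
\end{proof}

\section{Invasion versus extinction}\label{s:invext}

\subsection{A shallow gradient leads to invasion}
The assumption $\|z_0\|_\infty<\sqrt2$ below means that, for small $B$, the founders have a positive growth rate at low density.

\begin{thm}[Invasion]\label{th:inv}
Assume that $\|z_0\|_\infty<\sqrt2$. There is $c>0$, depending only on $R$ and $\|z_0\|_\infty$, such that if $B\le c$ and $B^2\log(1/B)\le cA$, then every solution satisfies
$$\lim_{t\to+\infty}\ \sup_{|x|\le\nu t}\big(|n(t,x)-1|+|z(t,x)-Bx|\big)=0,\qquad\nu:=\frac{\sqrt{\min(A,1)}}{24}.$$
\end{thm}

We first prove two lemmas. Set $a=\min(A,1)/2$, $\eta=4B^{2/3}$ and
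$$\Lambda(n)=\eta\log\Big(1+\frac{\eta^2}{n^2}\Big),\qquad S(n)=(1-a)(1-n)+\Lambda(n).$$

\begin{lem}[Gene flow as an Allee effect]\label{lem:allee}
If $\eta\le1/2$ and $\|z_0\|_\infty+BR\le\sqrt2$, then $w^2/2\le S(n)+Re^{-\eta t/8}$. Equivalently,
\begin{equation}\label{allee}
V\ge a(1-n)-\Lambda(n)-Re^{-\eta t/8}.
\end{equation}
\end{lem}

\begin{proof}
With $s=n/\eta$, we have
$$P:=-nS'=(1-a)n+\frac{2\eta}{1+s^2},\qquad Q:=-n(nS)''=2(1-a)n+\frac{2\eta(1-s^2)}{(1+s^2)^2}.$$
Both are at least $(n+\eta)/4$. To see this, treat $s\le1/2$, $1/2\le s\le1$ and $s\ge1$ separately, using $a\le1/2$ and $2(s^2-1)/(1+s^2)^2\le1/4$. Since $\eta^2\ge\eta^3=64B^2$, it follows that $2B^2/Q\le P/2$.

Let $\varphi=w^2/2-S(n)$, so that $V=a(1-n)-\Lambda-\varphi$. By \eqref{L} and \eqref{conj},
\begin{align*}
\L\varphi&\le-2Bw\ell_x-Aw^2+PV-Q\ell_x^2\le\Big(\frac{B^2}Q-A\Big)w^2+PV\\
&=\Big(\frac{2B^2}Q-2A-P\Big)(\varphi+\Lambda)+(1-n)\Big[2(1-a)\Big(\frac{B^2}Q-A\Big)+aP\Big].
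\end{align*}
The first factor on the last line is at most $-2A-P/2$. If $n\le1$, then $P\le2$ and $aP\le A\le2(1-a)A$. The last term is then at most
$$\frac{2B^2}Q\le\frac{\eta^3}{8(n+\eta)}\le\frac{P\Lambda}2,$$
because $\Lambda\ge\eta^3/(n+\eta)^2$. If $n>1$, it is at most $2A(n-1)\le2ARe^{-t}$. In both cases,
$$\L\varphi\le-(2A+\eta/8)\,\varphi+2ARe^{-t}\quad\text{where }\varphi>0.$$
Initially $\varphi\le1+(R-1)$, so Lemma~\ref{lem:mp} applies to $\varphi-Re^{-\eta t/8}$.
\end{proof}

\begin{lem}[A Liouville property]\label{lem:liouville}
If $2B^2<A$, the only classical solution of \eqref{eq} in $\R\times\R$ with $1/2\le n\le1$ and $|w|\le1$ is $n\equiv1$, $w\equiv0$.
\end{lem}

\begin{proof}
Let $\overline w=\sup|w|$. Comparison with the logistic ordinary differential equation gives $d:=n-1+\overline w^2/2\in[0,\overline w^2/2]$. It is thus enough to exclude $\overline w>0$. By reflection we may assume $\sup w=\overline w$.

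Set $k=2/\overline w^3$ and $\varphi=w+kd^2$. After translating and passing to a limit in \eqref{nY}, we may assume that $\varphi$ attains its supremum, which is at least $\overline w$. At that point,
$$w\ge\overline w-kd^2\ge\frac{\overline w}2,\qquad V=\frac{\overline w^2-w^2}2-d\le\overline wkd^2-d\le0.$$
By \eqref{conj}, $\L(kd^2)\le-2kn^2\ell_x^2\le-k\ell_x^2/2$ there. Hence
$$0\le\L\varphi\le2B|\ell_x|-\frac k2\ell_x^2-\frac{A\overline w}2\le\overline w\Big(B^2\overline w^2-\frac A2\Big)<0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inv}]
Constants depend only on $R$ and $\|z_0\|_\infty$. By decreasing $c$, we can make $B$ and $B^2\log(1/B)/a$ as small as needed.

\emph{Step 1: establishment.} Fix $\ep>0$ with $\|z_0\|_\infty+3\ep<\sqrt2$, and assume $BR\le\ep$. Let
$$\varphi=\pm w-\|z_0\|_\infty-\ep-Bh^2-2Bt.$$
Where $\varphi>0$, we have $\pm w>0$ and $\L\varphi\le2B|\ell_x|-B\ell_x^2-B\le0$. Hence $\varphi\le0$. For $t\le t_1:=\ep/B$, Young's inequality then gives $w^2/2\le1-2\kappa+CB^2h^4$ for some $\kappa\in(0,1/2)$. Since $nh^4$ is bounded,
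$$n_t\ge n_{xx}+\kappa n-CB^2\quad\text{where }t\le t_1\text{ and }n\le\kappa.$$
By Lemma~\ref{lem:basic}\,(ii), there is $\delta\in(0,\kappa]$, independent of $A$ and of $B\le1$, such that $n(1,x)>\delta$ for $|x|\le4/\sqrt\kappa$. Lemma~\ref{lem:spread} yields $n(t_1,x)>\delta$ for $|x|\le\sqrt\kappa\,(t_1-1)/8$, and in particular for $|x|\le8/\sqrt a$.

\emph{Step 2: spreading.} For $t\ge t_1$ we have $Re^{-\eta t/8}\le R\exp(-\ep B^{-1/3}/2)\le B^2\le a/4$. By \eqref{allee},
$$n_t\ge n_{xx}+\tfrac a4n-\psi(n)\quad\text{where }n\le\delta,\qquad\psi(n):=n\Lambda(n)\le\min(\eta,\eta^3/n).$$
Thus $\int_0^1\psi\le CB^2\log(1/B)$, and $\psi\le CB^2$ on $[\delta/2,\delta]$. Lemma~\ref{lem:spread} applies with $r=a/4$, so that $n>\delta$ for $|x|\le\sqrt a\,(t-t_1)/16$.

\emph{Step 3: convergence.} Let $t_j\to+\infty$ and $|x_j|\le\nu t_j$, and note that $\nu<\sqrt a/16$. Along a subsequence, the translates of $(n,w)$ by $(t_j,x_j)$ converge to an entire solution with $\delta\le n\le1$ and $w^2/2\le S(n)$. Its growth rate is at least $a(1-n)-64B^2/n^2$, which is positive for $\delta\le n\le3/4$. Therefore $n\ge3/4$, and $w^2/2\le S(3/4)\le1/2$. Lemma~\ref{lem:liouville} concludes the proof.
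\end{proof}

\subsection{A steep gradient makes persistence impossible}

\begin{thm}[Systematic extinction]\label{th:ext}
If $B\ge B_*(A)+12A^{6/5}$, there is $\omega=\omega(A,B)>0$ such that every solution satisfies $\|n(t,\cdot)\|_\infty\le Ce^{-\omega t}$. Moreover there is no pinned state.
\end{thm}

\begin{proof}
We estimate $G=n\exp(\lambda z+g(w))$, for a constant $\lambda$ and a convex function $g$ to be chosen. Write $\gamma=g'(w)$, $y=\lambda-\gamma$ and $\varphi=\lambda z+g(w)$. Then
$$\varphi_x=B\gamma+yz_x,\qquad\L\varphi=Ayw-2B\gamma\ell_x-g''(B-z_x)^2.$$
By \eqref{conj}, $G_t-G_{xx}=(V+\L\varphi-\varphi_x^2)G$. Since $G_x=(\ell_x+\varphi_x)G$, we obtain
\begin{equation}\label{G}
G_t-G_{xx}+2B\gamma G_x=EG,\qquad E:=V+Ayw+B^2\gamma^2-g''(B-z_x)^2-y^2z_x^2.
\end{equation}

\emph{Step 1: choice of $g$ and $\lambda$.} Let $L=2\max(1,A^{-3/10})$, and let $\chi:\R\to(-L,L)$ solve $\chi'=1-(\chi/L)^4$ with $\chi(0)=0$. Integration gives $|s|\ge|\chi(s)|+|\chi(s)|^5/(5L^4)$, whence
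\begin{equation}\label{chi}
\chi'+s^2-\chi^2\ge1-L^{-4}\big(\chi^4-\tfrac25\chi^6\big)\ge1-L^{-4}.
\end{equation}
Set $b=B/\sqrt2$, $k=(2b)^{-1/2}$ and $\lambda=A^{-1/2}+kL$. Our assumption implies $b\ge1+A/2+8A^{6/5}$, so $Ak^2<1$. The relations
$$g'(w)=k\chi(s),\qquad w=\frac sk+A\big(\lambda-k\chi(s)\big)$$
therefore define a smooth function $g$ on $\R$, up to a constant. It is convex, Lipschitz and bounded below. Moreover,
$$\frac1{g''}=\frac1{k^2\chi'}-A,\qquad A^{-1/2}\le y\le A^{-1/2}+2kL.$$

\emph{Step 2: the sign of $E$.} By the Cauchy--Schwarz inequality,
$$g''(B-z_x)^2+y^2z_x^2\ge\frac{B^2}{1/g''+1/y^2}\ge B^2k^2\chi'=b\chi'.$$
Also $-w^2/2+Ayw=-bs^2+A^2y^2/2$ and $B^2\gamma^2=b\chi^2$. With \eqref{chi}, this gives
$$E\le-\omega:=1+\tfrac12\big(\sqrt A+2AkL\big)^2-b\,(1-L^{-4}).$$
If $A\le1$, then $2AkL\le2\sqrt2A^{7/10}$. The first two terms add up to at most $1+A/2+7A^{6/5}$, whereas
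$$b\,(1-L^{-4})\ge(1+A/2+8A^{6/5})(1-A^{6/5}/16)>1+A/2+7A^{6/5}.$$
If $A>1$, then $b\ge1+8A$ and $2AkL\le\sqrt A$, so $-\omega\le1+2A-\frac{15}{16}(1+8A)$. In both cases $\omega>0$.

\emph{Step 3: conclusion.} By Lemma~\ref{lem:basic}\,(i), $G\le C\sqrt n\,e^{C|x|}$. Hence $G$ is continuous up to $t=0$, where it is bounded. The drift in \eqref{G} is bounded, so the Phragm\'en--Lindel\"of principle gives $G\le Ce^{-\omega t}$. Thus $ne^{\lambda z}\le Ce^{-\omega t}$. By reflection, $ne^{-\lambda z}\le Ce^{-\omega t}$ as well, and the decay of $n$ follows. For a pinned state, $G$ would be positive, bounded and independent of $t$, which the same argument excludes.
\end{proof}

\section{Limited ranges}\label{s:pin}

\subsection{An intermediate gradient makes pinning possible}

\begin{thm}[Existence and nonexistence of pinned states]\label{th:steady}
\leavevmode
\begin{enumerate}[label=(\roman*)]
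\item If $3B^2\le A$, there is no pinned state.
\item If $\max(2\sqrt A,2\sqrt2A)\le B<B_*(A)$, there is a pinned state such that $n$ is even and nonincreasing in $|x|$, $z$ is odd, and $0<z'\le B/2$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) A pinned state satisfies $n\le1$ and
$$(n^2z')'=-An^2w,\qquad\Big(n'^2+\big(1-\tfrac12w^2-\tfrac23n\big)n^2\Big)'=-n^2ww'.$$
Both differentiated quantities vanish at $+\infty$; for the first one, a nonzero limit would contradict $w=O(|x|)$. Let $x_0$ be the largest zero of $w$. Then $z'>0$ on $[x_0,+\infty)$, that is, $w'<B$ there. Also $w'(x_0)\ge0$, that is, $z'(x_0)\le B$. Therefore
$$\frac{n(x_0)^2}3\le\int_{x_0}^{+\infty}n^2ww'<B\int_{x_0}^{+\infty}n^2w=\frac BA\,n(x_0)^2z'(x_0)\le\frac{B^2}A\,n(x_0)^2,$$
and $A<3B^2$.

(ii) We look for $q=z'$ in the set $\mathcal K$ of even continuous functions with $0\le q\le B/2$, endowed with locally uniform convergence. Put $b=\max(1,B/\sqrt2)$; the assumption gives $4Ab\le B^2$.

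\emph{Step 1: a map on $\mathcal K$.} For $q\in\mathcal K$, let $w(x)=\int_0^x(B-q)$. The principal eigenvalue $\mu$ of $-\partial_{xx}+w^2/2$ is at most $B/\sqrt2$. By Section~\ref{s:scalar}, there is a unique triple $(\varphi,r,\sigma)$, with $\varphi$ positive and bounded, $r\ge1$ and $\sigma\ge0$, such that
\begin{equation}\label{triple}
\varphi''+\big(r-\tfrac12w^2-\sigma\varphi\big)\varphi=0,\qquad\varphi(0)=1,\qquad(r-1)\sigma=0.
\end{equation}
If $\mu<1$, then $r=1$ and $\sigma\varphi$ is the logistic steady state. Otherwise $\sigma=0$, $r=\mu$, and $\varphi$ is the principal eigenfunction. In both cases $\varphi$ is even, $r\le b$ and $\sigma\le1$. Define the even positive function
$$\mathcal Tq(x)=\frac A{\varphi(x)^2}\int_x^{+\infty}\varphi^2w.$$

\emph{Step 2: a fixed point.} We work on $[0,+\infty)$. The function $p=-\varphi'/\varphi$ satisfies $p(0)=0$ and
\begin{equation}\label{p}
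p'=p^2+r-\tfrac12w^2-\sigma\varphi,\qquad p''=2pp'-ww'+\sigma\varphi p.
\end{equation}
It has no negative local minimum, and $\varphi$ tends to $0$, so $p\ge0$. Let $H=p^2+r-w^2/2-2\sigma\varphi/3$. As in (i),
$$\varphi^2H=\int_x^{+\infty}\varphi^2ww'>0,\qquad H'=2pH-ww'.$$
Wherever $H>b$, we have $p^2\ge w^2/2+H-b$, so that $H'\ge2p(H-b)\ge2(H-b)^{3/2}$. This would make $H$ blow up at a finite point. Hence $H\le b$. Since $w'\ge B/2$,
$$\mathcal Tq\le\frac{2A}BH\le\frac{2Ab}B\le\frac B2.$$
Thus $\mathcal T$ maps $\mathcal K$ into itself. Its range is relatively compact, because $(\mathcal Tq)'=2p\,\mathcal Tq-Aw$ and $p^2\le b+w^2/2$. The functions $\varphi$ are at most $1$ and have uniform Gaussian decay, so uniqueness in \eqref{triple} shows that $\mathcal T$ is continuous.

The Schauder--Tychonoff theorem gives $q=\mathcal Tq$. If $\sigma>0$, then $n=\sigma\varphi$ and $z=Bx-w$ form the desired state.

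\emph{Step 3: the case $\sigma=0$ is impossible.} Suppose that $\sigma=0$, and let $\phi=\sqrt2p-w$. Then $\phi(0)=0$, and $\phi$ vanishes at $+\infty$ because $\phi\,(\sqrt2p+w)=2(H-r)$ is bounded. From \eqref{p} and $w''=-2pq+Aw$,
$$\phi''-2p\phi'=\sqrt2B\phi+w\,(\sqrt2q-A).$$
Since $\int_x^{+\infty}2p\varphi^2=\varphi(x)^2$ and $w$ is increasing,
$$\sqrt2q-A=-\frac{\sqrt2A}{\varphi^2}\int_x^{+\infty}\varphi^2\phi,\qquad w\,|\sqrt2q-A|\le\sqrt2\,q\,\|\phi\|_\infty.$$
At a maximum point of $|\phi|$ we obtain $B\|\phi\|_\infty\le q\|\phi\|_\infty$, so $\phi\equiv0$. Then $q\equiv A/\sqrt2$ and
$$r=p'(0)=\frac{w'(0)}{\sqrt2}=\frac B{\sqrt2}-\frac A2<1,$$
because $B<B_*(A)$. This contradicts $r\ge1$.
\end{proof}

\subsection{A small genetic variance makes pinning systematic}

\begin{thm}[Convergence to a limited range]\label{th:pin}
Let $0<B<\sqrt2$ and $R\ge1$. There are positive constants $A_0,C,c,\omega$, depending only on $B$ and $R$, with the following property. For each $A\le A_0$, there is a pinned state $(n_*,z_*)$ such that every solution of \eqref{eq}--\eqref{initial} satisfies, for some $\xi_\infty\in\R$ and all $t\ge3$,
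$$ce^{-Cx^2}\le n(t,x)\le Ce^{-cx^2},\qquad\|n(t,\cdot)-n_*(\cdot-\xi_\infty)\|_\infty\le Ce^{-\omega t}.$$
Moreover $z(t,\cdot)\to z_*(\cdot-\xi_\infty)+B\xi_\infty$ locally uniformly.
\end{thm}

The proof has two ingredients. As long as the population is confined, gene flow makes the trait nearly uniform, even in the tails. The population could still drift slowly as a whole, and we exclude this by comparing it with its mirror image.

Throughout this subsection, $B<\sqrt2$ and $A\le1$. The positive constants $C,c,\omega$ depend only on $B$ and $R$, and may change from line to line. Define
$$T^*=\sup\Big\{T\ge1:\ |z|\le R+1+\tfrac B2|x|\ \text{ in }[1,T]\times\R\Big\}.$$
By Lemma~\ref{lem:basic}\,(ii)--(iii), for every $T>1$,
\begin{equation}\label{short}
|z|\le R+C_TA\jb x\quad\text{in }[1,T]\times\R.
\end{equation}
Hence $T^*\to+\infty$ as $A\to0$, uniformly over all solutions. We assume $T^*>3$, and set
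$$M(t)=\int_\R n(t,x)\dd x,\qquad\zeta(t)=z(t,0).$$

We use Harris' theorem in the following form \cite{HM}. Let $\Pi$ be a Markov kernel on $\R$ such that $\Pi\jb\cdot\le\frac12\jb\cdot+K$, and $\Pi(x,\textup{d}y)\ge\alpha\mathbf 1_{[-1,1]}(y)\dd y$ whenever $\jb x\le5K$, with $\alpha>0$. Then there are $k>0$ and $\overline\alpha<1$, depending only on $K$ and $\alpha$, such that $\Pi$ contracts the seminorm $\inf_{j\in\R}\sup_x|\varphi(x)-j|/(1+k\jb x)$ by the factor $\overline\alpha$.

\begin{lem}[On the mixing of the trait]\label{lem:mix}
For $3\le t<T^*$,
\begin{equation}\label{gauss}
cM(t)e^{-Cx^2}\le n(t,x)\le CM(t)e^{-cx^2},\qquad|M'(t)|\le CM(t).
\end{equation}
For $3\le s\le t<T^*$,
\begin{equation}\label{flat}
|z(t,x)-\zeta(s)|\le C(1+t-s)(e^{-\omega s}+A)\jb x.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Gaussian bounds.} For $1\le t<T^*$ we have $-C\jb x^2\le V\le C-cx^2$. Let $\Gamma(t,x;s,y)$ be the fundamental solution of $\partial_t-\partial_{xx}-V$. Comparison with Mehler's kernel gives, for $1\le t-s\le2$,
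\begin{equation}\label{mehler}
ce^{-C_0(x^2+y^2)}\le\Gamma(t,x;s,y)\le Ce^{-c(x^2+y^2)}.
\end{equation}
Let $I(t)=\int e^{-C_0x^2}n(t,x)\dd x$. For such $s,t$ and any $\delta>0$, it follows that $I(t)\ge cI(s)$ and $M(t)\le C_\delta I(s)+\delta M(s)$. Choosing $\delta$ small, we get
$$\frac{M(t)}{I(t)}\le C+\frac12\frac{M(s)}{I(s)}.$$
This ratio is bounded at time $1$ by Lemma~\ref{lem:basic}\,(ii), hence for all $t\in[2,T^*)$. One more use of \eqref{mehler} gives the bounds on $n$ in \eqref{gauss}. The bound on $M'=\int Vn$ follows.

\emph{Step 2: contraction.} For $3\le s<t<T^*$, define the Markov kernels
$$\Pi_{t,s}(x,\textup{d}y)=\frac{\Gamma(t,x;s,y)\,n(s,y)}{n(t,x)}\dd y.$$
They satisfy $\Pi_{t,r}\Pi_{r,s}=\Pi_{t,s}$. By \eqref{L}, \eqref{conj} and Duhamel's formula,
\begin{equation}\label{duhamel}
z(t,\cdot)=\Pi_{t,s}z(s,\cdot)+A\int_s^t\Pi_{t,r}w(r,\cdot)\dd r.
\end{equation}
By \eqref{gauss}, for a suitable constant $C'$, the function $W=\log(C'M/n)$ lies between $c\jb x^2$ and $C\jb x^2$. Moreover,
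$$\L W=\frac{M'}M+\ell_x^2-V\ge\omega W-C.$$
So $e^{-\omega(t-s)}W+\frac C\omega(1-e^{-\omega(t-s)})$ is a positive supersolution for $\L$, and it dominates $\Pi_{t,s}W(s,\cdot)$. By Jensen's inequality,
\begin{equation}\label{lyap}
\Pi_{t,s}\jb\cdot\le Ce^{-\omega(t-s)/2}\jb\cdot+C.
\end{equation}
Fix an integer $\tau$ with $Ce^{-\omega\tau/2}\le1/2$. By \eqref{gauss} and \eqref{mehler}, the density of $\Pi_{s+\tau,s}$ is bounded below on compact sets, uniformly in $s$. Harris' theorem thus applies to all these kernels with the same constants. Writing $[\varphi]=\inf_{j\in\R}\sup_x|\varphi-j|/\jb x$, and using \eqref{lyap} for the remaining fraction of a period, we obtain
$$[\Pi_{t,s}\varphi]\le Ce^{-\omega(t-s)}[\varphi].$$
Since $|z|+|w|\le C\jb x$, formula \eqref{duhamel} started at time $3$ gives $[z(s,\cdot)]\le C(e^{-\omega s}+A)$. This is \eqref{flat} for $t=s$. The general case follows from \eqref{duhamel} and \eqref{lyap}.
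\end{proof}

Given a $\mathcal C^1$ function $\xi(t)$, we use the moving frame
$$u(t,y)=n(t,\xi(t)+y),\qquad\theta(t,y)=z(t,\xi(t)+y)-B\xi(t),\qquad m=u\theta.$$
A solution is called \emph{$\ep$-close} on a time interval if, for some such $\xi$,
\begin{equation}\label{close}
|u-N|\le\ep,\qquad|m|\le\ep\jb y\,u,\qquad u\le C_1e^{-y^2/C_1},\qquad\int_\R mN\dd y=0.
\end{equation}
The constant $C_1=C_1(B,R)$ is fixed by the next lemma.

\begin{lem}[On the shape of the density]\label{lem:shape}
For every small $\ep>0$, there are $T_1\ge3$ and $A_1>0$, depending only on $\ep,B,R$, such that the following holds for $A\le A_1$. One has $c\le M\le C$ on $[3,T^*)$, and the solution is $\ep$-close on $[T_1,T^*)$, with $|B\xi-\zeta|\le\ep$. The constants $c,C,C_1$ do not depend on $\ep$.
\end{lem}

\begin{proof}
The upper bound on $M$ follows from \eqref{supn} and \eqref{gauss}. As $B<\sqrt2$, there are $\rho,\kappa>0$ such that the principal Dirichlet eigenvalue of $-\partial_{xx}+B^2x^2/2$ in $(-\rho,\rho)$ is $1-3\kappa$. Recall that $|\zeta|\le R+1$. Given $\tau>0$, if $s$ is large and $A$ and $M(s)$ are small, then \eqref{gauss} and \eqref{flat} give
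$$V\ge1-\tfrac12(Bx-\zeta(s))^2-2\kappa\quad\text{for }s\le t\le s+\tau<T^*,\ \ |x-\zeta(s)/B|\le\rho.$$
Comparison with the Dirichlet eigenfunction yields $M(s+\tau)\ge ce^{\kappa\tau}M(s)$, with $c$ independent of $\tau$. Fix $\tau$ so that $ce^{\kappa\tau}\ge1$. Since $|M'|\le CM$, we get $M(s+\tau)\ge\min(M(s),c)$ for all large $s$, and then $M\ge c$.

Consider now a sequence of solutions with $A_j\to0$, and times $t_j<T_j^*$ tending to $+\infty$. By \eqref{gauss} and \eqref{flat}, a subsequence of $n_j(t_j+t,\zeta_j(t_j)/B+x)$ converges to a solution of \eqref{scalar} lying between two Gaussians. This limit is $N$. Consequently, for any $\ep'>0$,
$$|n(t,x)-N(x-\zeta(t)/B)|+\frac{|z(t,x)-\zeta(t)|}{\jb x}\le\ep'$$
as soon as $t<T^*$ is large and $A$ is small.

Finally, the function $\xi\mapsto\int n\,(z-B\xi)N(x-\xi)\dd x$ is $O(\ep')$ at $\xi=\zeta(t)/B$. Its derivative is at most $-\frac B2\int N^2$ in a fixed neighborhood of this point. It thus has a unique zero $\xi(t)$ there, at distance $O(\ep')$, and $\xi$ is $\mathcal C^1$ by the implicit function theorem. Taking $\ep'$ small gives \eqref{close}.
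\end{proof}

The next lemma is a modulation argument of a standard type, see for instance \cite{Hen}. We write $\|\cdot\|$ for the norm of $L^2(\R)$.

\begin{lem}[On the difference of two solutions]\label{lem:contract}
There is $\ep_0>0$ such that, if $A\le\ep\le\ep_0$ and two solutions are $\ep$-close on $[T_1,T)$, then on this interval
$$\|u_1-u_2\|+\|m_1-m_2\|+\ep^{-1}|\xi_1'-\xi_2'|\le Ce^{-\omega(t-T_1)}.$$
\end{lem}

\begin{proof}
In the moving frame, $w=By-m/u$ and
$$u_t=u_{yy}+\xi'u_y+F,\qquad m_t=m_{yy}+\xi'(m_y-Bu)+G,$$
where $F=Vu$ and $G=Vm+A(Byu-m)$ are functions of $(y,u,m)$. Let $V_0=1-B^2y^2/2-N$. Under the pointwise conditions in \eqref{close},
\begin{align*}
F_u&=V-u-w\theta=V_0-N+O(\ep\jb y^2),&F_m&=w=O(\jb y),\\
G_m&=V+w\theta-A=V_0+O(\ep\jb y^2),&G_u&=-m-w\theta^2+ABy=O(\ep\jb y^3).
\end{align*}
These conditions are convex in $(u,m)$, so the estimates hold along the segment joining the two solutions. The integrations by parts below are justified by the Gaussian bound, which extends to derivatives by local parabolic estimates.

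Test the equation for $m$ against $N$. Since $\int mN=0$ and $N''=-V_0N$,
$$\xi'=\frac{\int(G-V_0m)N}{B\int uN+\int mN'}.$$
The numerator is $O(\ep)$ and the denominator is $B\|N\|^2+O(\ep)$. With $\tilde u=u_1-u_2$ and $\tilde m=m_1-m_2$, we deduce
\begin{equation}\label{speed}
|\xi_i'|\le C\ep,\qquad|\xi_1'-\xi_2'|\le C\ep\,(\|\tilde u\|+\|\tilde m\|).
\end{equation}
The differences solve
\begin{align*}
\tilde u_t&=\tilde u_{yy}+(V_0-N)\tilde u+\xi_1'\tilde u_y+(\xi_1'-\xi_2')\partial_yu_2+O(\ep\jb y^2)\tilde u+O(\jb y)\tilde m,\\
\tilde m_t&=\tilde m_{yy}+V_0\tilde m+\xi_1'\tilde m_y+(\xi_1'-\xi_2')(\partial_ym_2-Bu_2)+O(\ep\jb y^3)\tilde u+O(\ep\jb y^2)\tilde m.
\end{align*}

Set $\|f\|_*^2=\|f_y\|^2+\|\jb yf\|^2$. The operator $-\partial_{yy}-V_0$ has compact resolvent, and its principal eigenvalue is $0$, with eigenfunction $N$. Its quadratic form is therefore at least $c\|f\|_*^2$ when $\int fN=0$, which is the case for $\tilde m$. That of $-\partial_{yy}-V_0+N$ is at least $c\|f\|_*^2$ for all $f$.

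We multiply the second equation by $\tilde m$, and the first one by $\tilde u$ and by $y^2\tilde u$. The terms containing $\partial_yu_2$ and $\partial_ym_2$ are integrated by parts and estimated with \eqref{speed}. For small $\ep$, Young's inequality gives
\begin{align*}
\tfrac{\textup d}{\textup dt}\|\tilde m\|^2&\le-c\|\tilde m\|_*^2+C\ep\|\jb y^2\tilde u\|^2,\\
\tfrac{\textup d}{\textup dt}\|\tilde u\|^2&\le-c\|\tilde u\|_*^2+C\|\tilde m\|_*^2,\\
\tfrac{\textup d}{\textup dt}\|y\tilde u\|^2&\le-c\|y^2\tilde u\|^2+C\|\tilde u\|_*^2+C\|\tilde m\|_*^2.
\end{align*}
Let $\mathcal E=\|\tilde m\|^2+\delta\|\tilde u\|^2+\delta^2\|y\tilde u\|^2$. Choosing first $\delta$ and then $\ep_0$ small, we get $\mathcal E'\le-2\omega\mathcal E$. Since $\mathcal E(T_1)\le C$ by \eqref{close}, the result follows, using \eqref{speed} for the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pin}]
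Let $\ep\le\ep_0$ be small, depending only on $B$ and $R$, and let $T_1$ be given by Lemma~\ref{lem:shape}. By \eqref{short}, we can choose $A_0\le\min(\ep,A_1)$ so that $T^*>T_1+1$ and $|\zeta(T_1)|\le R+\ep$ whenever $A\le A_0$.

\emph{Step 1: the population does not drift.} The reflected solution $(n(t,-x),-z(t,-x))$ is also $\ep$-close on $[T_1,T^*)$, with $-\xi$ in place of $\xi$. Lemma~\ref{lem:contract} gives
\begin{equation}\label{drift}
2|\xi'(t)|\le C\ep\,e^{-\omega(t-T_1)}.
\end{equation}
Hence $|B\xi|\le R+C\ep$. By \eqref{close}, $|z|\le R+C\ep\jb x$ in $[T_1,T^*)\times\R$.

\emph{Step 2: $T^*=+\infty$.} Suppose otherwise, and let $s=T^*-1$. At time $s$, \eqref{gauss} and $c\le M\le C$ give $h\ge c\jb x$ and $\int_{-1}^1n\ge c$. In particular $|z|\le R+C\ep h$ at that time. By Lemma~\ref{lem:basic}\,(ii)--(iii),
$$|z|\le R+C\ep\jb x\le R+1+\tfrac B2|x|\quad\text{in }[T^*,T^*+1]\times\R,$$
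if $\ep$ was chosen small enough. This contradicts the definition of $T^*$. The two Gaussian bounds of the theorem now follow from \eqref{gauss} and Lemma~\ref{lem:shape}.

\emph{Step 3: convergence.} By \eqref{drift}, $\xi$ converges exponentially to some $\xi_\infty$. Applying Lemma~\ref{lem:contract} to the solution and its forward time shifts, we see that $(u,m)$ converges exponentially in $L^2$ to a pair $(n_*,m_*)$, where $n_*>0$ by the lower Gaussian bound. By the same lemma, this pair is the same for all solutions.

Set $z_*=m_*/n_*$. Parabolic estimates and $\xi'\to0$ show that the convergence is locally uniform and that $(n_*,z_*)$ is stationary. It is a pinned state, because $|z_*|\le\ep\jb y$ and we may assume $\ep<B$. Lastly, $n_x$ is bounded for $t\ge1$, so interpolation turns the exponential convergence of $u$ in $L^2$ into exponential convergence in $L^\infty$.
\end{proof}

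\begin{thebibliography}{99}
\bibitem{AD} M. Alfaro and A. Ducrot, \emph{Population invasion with bistable dynamics and adaptive evolution: the evolutionary rescue}, Proc. Amer. Math. Soc. 146 (2018), 4787--4799.
\bibitem{AGHR} M. Alfaro, L. Girardin, F. Hamel and L. Roques, \emph{When the Allee threshold is an evolutionary trait: persistence vs. extinction}, J. Math. Pures Appl. 155 (2021), 155--191.
\bibitem{AW} D. G. Aronson and H. F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978), 33--76.
\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, \emph{The Bramson logarithmic delay in the cane toads equations}, Quart. Appl. Math. 75 (2017), 599--634.
\bibitem{CCS} K. N. Chueh, C. C. Conley and J. A. Smoller, \emph{Positively invariant regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J. 26 (1977), 373--392.
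\bibitem{HM} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.
\bibitem{Hal} J. B. S. Haldane, \emph{The relation between density regulation and natural selection}, Proc. R. Soc. Lond. B 145 (1956), 306--308.
\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{KB} M. Kirkpatrick and N. H. Barton, \emph{Evolution of a species' range}, Amer. Nat. 150 (1997), 1--23.
\bibitem{Mil} J. R. Miller, \emph{Invasion waves and pinning in the Kirkpatrick--Barton model of evolutionary range dynamics}, J. Math. Biol. 78 (2019), 257--292.
\bibitem{MZ} J. R. Miller and H. Zeng, \emph{Range limits in spatially explicit models of quantitative traits}, J. Math. Biol. 68 (2014), 207--234.
\bibitem{MR} S. Mirrahimi and G. Raoul, \emph{Dynamics of sexual populations structured by a space variable and a phenotypical trait}, Theor. Popul. Biol. 84 (2013), 87--103.
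\bibitem{PLB} C. M. Pease, R. Lande and J. J. Bull, \emph{A model of population growth, dispersal and evolution in a changing environment}, Ecology 70 (1989), 1657--1664.
\bibitem{Rao} G. Raoul, \emph{Macroscopic limit from a structured population model to the Kirkpatrick--Barton model}, arXiv:1706.04094.
\bibitem{Wei} H. F. Weinberger, \emph{Invariant sets for weakly coupled parabolic and elliptic systems}, Rend. Mat. 8 (1975), 295--310.
\end{thebibliography}

\end{document}
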